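\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\phin}{\varphi_{\mathrm{in}}}
\newcommand{\phout}{\varphi_{\mathrm{out}}}
\newcommand{\pbar}{\bar\varphi}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\err}{err}
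\DeclareMathOperator{\dist}{dist}
\setlist{itemsep=2pt,topsep=4pt}

\title{\textbf{A short proof of distinguishability and community recovery\\
in the weight-dependent random connection model}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weight-dependent random connection model with preferential attachment kernel is a spatial random graph with power-law degrees. For its two-community version, Bernard and Lachi\`eze-Rey proved that (i) the presence of communities can be tested in every dimension without knowing the profiles or the ages, and (ii) in dimension $d\geq2$, almost all labels can be recovered at high intensity $\lambda$. Their overlap deficit is $Ce^{-c\lambda}$ when ages and parameters are known, and $\exp[-\lambda/(\log\lambda)^{2d+3}]$ for a randomised procedure that knows neither. We give short self-contained proofs of (i) and (ii). For (ii), one deterministic estimator, which sees only positions and edges, has deficit at most $e^{-c\lambda}$. This implies both earlier bounds and removes the logarithmic loss.
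\end{abstract}

\noindent\textbf{Keywords:} community detection, random connection models, preferential attachment, single linkage, renormalisation

\section{Introduction}

In a spatial network with heterogeneous degrees, two vertices may share many neighbours for three reasons: they are near each other, they are hubs, or they belong to the same community. Community detection has to isolate the third effect.

The stochastic block model \cite{abbe-sbm} has only this effect. Geometry was added by Abbe, Baccelli and Sankararaman \cite{abs}, who detect communities through triangles and recover them in the sparse regime with their Good-Bad-Grid algorithm; see \cite{gnw,hos} for exact recovery with logarithmic degrees. Bernard and Lachi\`eze-Rey \cite{blr} added hubs by planting two communities in the model of \cite{gracar}, where each vertex carries an \emph{age} that governs its degree. They solved two problems:
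\begin{itemize}
\item \emph{distinguishability}, which is to decide whether communities are present;
\item \emph{strong recovery}, which is to label all vertices correctly except for a fraction that vanishes as the intensity grows.
\end{itemize}
We reprove their two main theorems without using any result of \cite{blr} or \cite{abs}.

For distinguishability we keep the strategy of \cite{blr}. Edge counts identify the only possible null profile, triangle counts exclude it, and weak-star compactness gives a positive distance to the null family. (Turning a topological separation into an eventually correct test is a classical principle \cite{dp}.) We shorten the argument by treating all counts as one element of a Banach space, for which a variance bound suffices. We also obtain the triangle excess from a dilation.

For recovery the route is different. The proof in \cite{blr} runs Good-Bad-Grid on thin age slices, applies a Peierls argument, aligns the slices, and follows the errors through a sequence of votes. A second construction handles hidden ages by random colours, degree ranks and empirical quartiles. Our estimator has three steps.
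\begin{enumerate}
\item In a small cube, split the vertices of low degree into two clusters by single linkage. The neighbourhood function of a vertex varies continuously with its position and age, but jumps when its label changes. The clusters are therefore the communities, and neither ages nor classification thresholds need to be estimated.
\item Align the labellings of overlapping cubes, recursively over increasing scales.
\item Let every vertex take one majority vote among its neighbours.
\end{enumerate}

These ingredients have precedents. The dissimilarity in the first step, and the use of nearby vertices to bound it from below, are due to Zhang, Levina and Zhu \cite{zlz}. Eldridge, Belkin and Wang \cite{ebw} applied single linkage to a variant of their graphon estimator. The second step is a form of the multiscale synchronisation of Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{ammss}, which El Alaoui \cite{alaoui} applied to overlapping blocks. We analyse it by the usual renormalisation bound on two distant bad boxes. A final vote is standard \cite{abbe-sbm,gnw}, and both voting and alignment on overlaps appear in \cite{blr}.

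Section~\ref{sec:model} states the results and Section~\ref{sec:dist} constructs the test. Section~\ref{sec:recovery} defines the estimator and analyses its first two steps. Section~\ref{sec:rate} proves the rate.

\section{Model and main results}\label{sec:model}

\subsection{Marked process and connection kernel}
Let $\nu$ be the product of Lebesgue measure on $\R^d\times(0,1]$ and the uniform law on $\{-1,+1\}$. The vertices form a Poisson process of intensity $\lambda\nu$. We write them as $X=(x,u,\sigma_X)$ and $Y=(y,v,\sigma_Y)$, the coordinates being position, age and label. For $Q\subset\R^d$, the notation $X\in Q$ means that $X$ is a vertex with $x\in Q$. Given $\gamma\in(0,1)$ and $\beta>0$, put
\[
g(u,v)=(u\wedge v)^\gamma(u\vee v)^{1-\gamma},\qquad
\kappa_{XY}=g(u,v)|x-y|^d/\beta .
\]
Let $\F$ be the set of measurable functions $(0,\infty)\to[0,1]$, up to null sets. For profiles $\phin,\phout\in\F$, put $\psi=\phin-\phout$ and $\pbar=(\phin+\phout)/2$. Given the vertices, the graph $G$ contains each edge $X\sim Y$ independently with probability
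\begin{equation}\label{eq:f}
f_X(Y)=\pbar(\kappa_{XY})+\tfrac12\sigma_X\sigma_Y\psi(\kappa_{XY}).
\end{equation}
This is $\phin(\kappa_{XY})$ for equal labels and $\phout(\kappa_{XY})$ otherwise.

Our procedures never use $\beta$, so we absorb it into the profiles and take $\beta=1$. Let $\omega_d$ be the volume of the unit ball and $I_\varphi=\omega_d\int_0^\infty\varphi$. Then
\begin{equation}\label{eq:scaling}
\int_{\R^d}\varphi\bigl(g(u,v)|y|^d\bigr)\dd y=\frac{I_\varphi}{g(u,v)}.
\end{equation}
The assumptions of \cite{blr} are the following.
\begin{description}
\item[(A0)] The mean degree is finite; equivalently, $I_{\pbar}<\infty$.
\item[(H)] $\psi\geq0$, and $\psi>0$ on a set of positive measure.
\end{description}
A \emph{null model} is one with $\phin=\phout$.

\subsection{Observations and main results}
We observe the positions of the $N_n$ vertices in $B_n=[-n^{1/d}/2,n^{1/d}/2)^d$ and the edges between them. Ages and labels are hidden. The \emph{overlap} of an estimator $\hat\sigma$ of the labels is
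\[
\ov_n=\frac1{N_n}\Bigl|\sum_{X\in B_n}\sigma_X\hat\sigma_X\Bigr|,
\]
with $\ov_n=1$ if $N_n=0$. The first result is \cite[Theorem~2.6]{blr}.

\begin{theorem}[Distinguishability]\label{th:dist}
Fix $d\geq1$ and $\gamma\in(0,1)$. There are tests $T_n\in\{0,1\}$, based on the observations in $B_n$ and defined without reference to $\lambda$ or the profiles, with the following property. For every $\lambda>0$, almost surely for all large $n$, we have $T_n=0$ under any fixed null model and $T_n=1$ under any fixed model satisfying \textup{(H)}.

In particular, the single event $\{T_n=0\text{ for all large }n\}$ has probability one under every null model and zero under every alternative, so these laws are mutually singular.
\end{theorem}

\begin{theorem}[Agnostic recovery at an exponential rate]\label{th:rec}
Fix $d\geq2$. There are deterministic estimators $\hat\sigma^{(n)}$, defined only from $d$, $n$ and the observations in $B_n$, with the following property. For all $\gamma\in(0,1)$, $\beta>0$ and nonincreasing profiles satisfying \textup{(A0)} and \textup{(H)}, there exist $c,\lambda_0>0$ such that, for each $\lambda\geq\lambda_0$,
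\[
\Prob\bigl(\ov_n\geq1-e^{-c\lambda}\text{ for all large }n\bigr)=1.
\]
\end{theorem}

This implies both parts of \cite[Theorem~2.7]{blr}. The first part asks for a deterministic estimator with $\Prob(\ov_n\geq1-Ce^{-c\lambda})\to1$, and allows it to use ages and parameters. The second asks for an estimator that uses neither and has deficit at most $\exp[-\lambda/(\log\lambda)^{2d+3}]$, a quantity that exceeds $e^{-c\lambda}$ for large $\lambda$.

\subsection{Standard tools}
Besides textbook analysis, we use three facts.

\emph{Mecke formula and thinning} \cite[Chapters~4--5]{lp}. For measurable $F\geq0$, the expected sum of $F(X_1,\dots,X_k,G)$ over $k$-tuples of distinct vertices equals $\lambda^k\int\E F(X_1,\dots,X_k,G')\dd\nu^k$. Here $G'$ is $G$ with the points $X_i$ added and their edges drawn independently. In $G'$, the other vertices adjacent to every $X_i$ form a Poisson process of intensity $\lambda f_{X_1}\cdots f_{X_k}\nu$. Probabilities concerning given vertices always refer to $G'$.

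\emph{Poisson tails.} If $N$ is Poisson with mean $\mu$ and $t>0$, then
\begin{equation}\label{eq:poisson}
\Prob(|N-\mu|\geq t)\leq2\exp\Bigl(-\frac{t^2}{2(\mu+t)}\Bigr).
\end{equation}

\emph{Ergodic theorem} \cite{nz}. The graph $G$ is stationary, and the graphs it induces on disjoint regions are independent. Every event can be approximated by events in bounded regions, so $G$ is mixing, hence ergodic. Thus, for every translation-invariant score $\xi\geq0$ with finite mean, almost surely
\begin{equation}\label{eq:ergodic}
\frac1n\sum_{X\in B_n}\xi(X,G)\longrightarrow\lambda\,\E^0\xi\qquad(n\to\infty,\ n\in\R),
\end{equation}
where $\E^0$ refers to an added vertex with uniform age and label.

\section{Distinguishability}\label{sec:dist}

\subsection{Local counts}
For $k\in\{1,2,3\}$ and $r>0$, let $nS_{n,k}(r)$ be the number of $k$-tuples of distinct, pairwise adjacent vertices of $B_n$ whose positions satisfy $|x_i-x_1|\leq r$. We view $\mathbf S_n=(S_{n,1},S_{n,2},S_{n,3})$ as an element of the separable Banach space with norm
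\[
\|\mathbf s\|=\sum_{k=1}^3\int_0^\infty|s_k(r)|e^{-r}\dd r .
\]
Let $x_1=0$, let $u_1,u_2,u_3$ be independent uniform ages, and put $\kappa_{ij}=g(u_i,u_j)|x_i-x_j|^d$. For $\varphi\in\F$, define
\[
e_\varphi(r)=\int_{|x_2|\leq r}\E\varphi(\kappa_{12})\dd x_2,\qquad
t_\varphi(r)=\int_{|x_2|,|x_3|\leq r}\E\prod_{i<j}\varphi(\kappa_{ij})\dd x_2\dd x_3 .
\]

\begin{lemma}[Concentration]\label{lem:conc}
Put $\mathbf s=\bigl(\lambda,\ \lambda^2e_{\pbar},\ \lambda^3(t_{\pbar}+t_\psi/8)\bigr)$. Under a null model or under \textup{(H)},
\[
\E\|\mathbf S_n-\mathbf s\|\leq C_{\lambda,d}\,n^{-1/(2d)}.
\]
\end{lemma}
\begin{proof}
Average \eqref{eq:f} over the labels. An edge then has probability $\pbar(\kappa_{12})$ and a triangle has probability $\prod\pbar(\kappa_{ij})+\frac18\prod\psi(\kappa_{ij})$, because every other term contains a label to an odd power. By the Mecke formula, $\E S_{n,k}(r)$ differs from $s_k(r)$ only through tuples whose first point is within distance $r$ of $\partial B_n$. Hence
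\[
|\E S_{n,k}(r)-s_k(r)|\leq C(1+r)^{2d+1}n^{-1/d}.
\]
In the second moment of $nS_{n,k}(r)$, pairs of disjoint tuples contribute exactly the squared mean. Two intersecting tuples consist of at most five vertices, all within distance $3r$ of the first. Hence $\operatorname{Var}S_{n,k}(r)\leq C(1+r)^{4d}/n$. Integrate the bias and the standard deviation against $e^{-r}\dd r$.
\end{proof}

\subsection{Identification and excess triangles}
Part (a) below follows \cite[Lemmas~3.3 and~3.7]{blr}, and part (b) is a multiplicative form of \cite[Lemma~3.2]{blr}. Part (c) uses the idea behind Steinhaus's theorem on difference sets.

\begin{lemma}\label{lem:moments}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\varphi_i\to\varphi$ weak-star in $\F$, then $e_{\varphi_i}\to e_\varphi$ and $t_{\varphi_i}\to t_\varphi$ pointwise.
\item If $e_\varphi=e_{\varphi'}$ almost everywhere, then $\varphi=\varphi'$ almost everywhere.
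\item Under \textup{(H)}, $t_\psi(r)>0$ for all large $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Fix three distinct positions. On $\{u_1<u_2<u_3\}$, the vector $(\log\kappa_{12},\log\kappa_{13},\log\kappa_{23})$ is an affine function of $(\log u_1,\log u_2,\log u_3)$, with determinant
\[
\det\begin{pmatrix}\gamma&1-\gamma&0\\ \gamma&0&1-\gamma\\ 0&\gamma&1-\gamma\end{pmatrix}=-\gamma(1-\gamma)\neq0.
\]
The other orderings are symmetric, so $(\kappa_{12},\kappa_{13},\kappa_{23})$ has a density. Now $\int W\varphi_i^{\otimes3}\to\int W\varphi^{\otimes3}$ when $W$ is a product of three integrable functions of one variable. Such products span a dense subspace of $L^1$, and $|\varphi_i^{\otimes3}|\leq1$, so the convergence holds for every $W\in L^1$. The integrand defining $t_{\varphi_i}$ therefore converges. So does the one defining $e_{\varphi_i}$, since $\kappa_{12}$ has a density. Conclude by dominated convergence in the positions.

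(b) For $b>0$, put $H_b\varphi(t)=\int_0^1\varphi(tw^b)\dd w$. This operator is injective on $L^\infty(0,\infty)$, as one sees by differentiating
\[
s\,H_b\varphi(s^b)=\int_0^s\varphi(w^b)\dd w.
\]
Writing $g=\max\cdot(\min/\max)^\gamma$ shows that $g(u_1,u_2)$ has the law of $U^{1/2}V^\gamma$, with $U,V$ independent and uniform. Also, $|x_2|^d/r^d$ is uniform when $x_2$ is uniform in the ball of radius $r$. Hence $e_\varphi(r)=\omega_dr^d\,(H_1H_{1/2}H_\gamma\varphi)(r^d)$, which determines $\varphi$.

(c) Choose $A\subset\R$ of finite positive measure with $\psi(e^s)>0$ for $s\in A$. For a configuration $w=(x_2,x_3,u_1,u_2,u_3)$ with distinct positions, put
\[
F(w)=\int_\R\prod_{i<j}\Ind_A(s+\log\kappa_{ij})\dd s .
\]
This function is continuous, because translations are continuous in $L^1$. Take $x_2=-x_3$ a unit vector, $u_1=1$ and $u_2=u_3=u:=2^{-d/(1-\gamma)}$. Then $\kappa_{12}=\kappa_{13}=u^\gamma=2^du=\kappa_{23}$, so $F(w)=|A|>0$. Thus $\int F>0$. By Fubini's theorem, there is an $s$ such that $\prod\psi(e^s\kappa_{ij})>0$ on a set of configurations of positive measure. Dilating the positions by $e^{s/d}$ gives a set of positive measure on which $\prod\psi(\kappa_{ij})>0$.
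\end{proof}

\subsection{The finite-window test}
\begin{proof}[Proof of Theorem~\ref{th:dist}]
The set $\mathcal N=\{(\mu,\mu^2e_\varphi,\mu^3t_\varphi):\mu>0,\ \varphi\in\F\}$ depends only on $d$ and $\gamma$. With $j=\lfloor\log_2n\rfloor$, define
\[
T_n=\Ind\{\,j\dist(\mathbf S_{2^j},\mathcal N)>1\,\}.
\]
By Lemma~\ref{lem:conc}, $\sum_jj\|\mathbf S_{2^j}-\mathbf s\|$ has finite mean, so $j\|\mathbf S_{2^j}-\mathbf s\|\to0$ almost surely. Under a null model $\mathbf s\in\mathcal N$, and therefore $T_n=0$ eventually.

Under (H), it suffices to show that $\dist(\mathbf s,\mathcal N)>0$. Suppose instead that $(\mu_i,\mu_i^2e_{\varphi_i},\mu_i^3t_{\varphi_i})\to\mathbf s$. Then $\mu_i\to\lambda$. By the sequential Banach--Alaoglu theorem, we may assume that $\varphi_i\to\varphi\in\F$ weak-star. Lemma~\ref{lem:moments}(a) gives $e_\varphi=e_{\pbar}$ and $t_\varphi=t_{\pbar}+t_\psi/8$ almost everywhere. By (b), $\varphi=\pbar$. Hence $t_\psi=0$ almost everywhere, which contradicts (c).
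\end{proof}

\section{Recovery}\label{sec:recovery}
From now on, the assumptions of Theorem~\ref{th:rec} hold. Constants $c,C>0$ may change from line to line. They, and the meaning of ``$\lambda$ large'', depend only on $d$, $\gamma$ and the profiles. Cubes have the form $Q=q+[0,L)^d$, and $3Q=q+[-L,2L)^d$.

\subsection{The procedure}
We set $\sgn0=+1$ and $\max\varnothing=0$. All other ties and arbitrary choices are settled by lexicographic order.

\begin{definition}[The estimator]\label{def:alg}
Given an integer $R\geq1$, Steps 1 and 2 define, for each cube $Q=q+[0,L)^d$, a function $\tau_Q$ from the vertices of $Q$ to $\{-1,0,+1\}$.
\begin{enumerate}
\item \emph{Initialisation, if $L\leq R$.} For distinct $X,Z\in Q$, let $D(X)$ count the neighbours of $X$ in $3Q$, and let $D(X,Z)$ count the common neighbours of $X$ and $Z$ in $3Q$. Call $X\in Q$ a \emph{seed} if $D(X)\leq2\min_{Y\in Q}D(Y)$. For distinct seeds, put
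\[
\delta(X,Y)=\max_{Z\in Q,\ Z\neq X,Y}|D(X,Z)-D(Y,Z)|.
\]
Split the seeds into two nonempty parts so as to maximise the smallest value of $\delta$ between the parts. Let $\tau_Q$ be $+1$ on one part, $-1$ on the other, and $0$ on the remaining vertices. If there are fewer than two seeds, let $\tau_Q=0$.

\item \emph{Alignment, if $L>R$.} Put $m=\lceil L^{1/4}\rceil$ and $\ell=L/m$. The \emph{children} of $Q$ are the cubes $Q_z=q+\ell z/2+[0,\ell)^d$, for $z$ in the grid $\{0,\dots,2m-2\}^d$. For each nearest-neighbour edge $zz'$ of this grid, put
\[
J_{zz'}=\sgn\sum_{X\in Q_z\cap Q_{z'}}\tau_{Q_z}(X)\,\tau_{Q_{z'}}(X).
\]
Choose signs $(s_z)$ that minimise the number of \emph{violated} edges, those with $s_zs_{z'}\neq J_{zz'}$. The $m^d$ children whose coordinates are all even partition $Q$; call them \emph{tiles}. On each tile, let $\tau_Q=s_z\tau_{Q_z}$.

\item \emph{Vote.} Take $R=1+\lfloor N_n/n\rfloor$, and let $Q$ be the centred cube of side $n^{1/d}-2R$ (empty if this number is not positive). For $X\in B_n$, return
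\[
\hat\sigma^{(n)}_X=\sgn\sum_{Y\in Q,\ Y\sim X}\tau_Q(Y).
\]
\end{enumerate}
\end{definition}

By induction, $\tau_Q$ depends only on the positions and edges in $3Q\cap(Q+[-R,R]^d)$. In particular, Step~3 uses only the observations in $B_n$.

\subsection{Neighbourhood functions}
Norms and scalar products of the functions $f_X$ are taken with respect to $\nu$.

\begin{lemma}[Separation and continuity]\label{lem:f}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\|f_X\|_1=M(u):=I_{\pbar}\bigl(\frac1{1-\gamma}+\frac{u^{-\gamma}-1}{\gamma}\bigr)$.
\item If $\sigma_X\neq\sigma_Y$, then $\|f_X-f_Y\|_2^2\geq\Delta:=I_{\psi^2}/4>0$.
\item For a fixed label and $u_0>0$, the map $(x,u)\mapsto f_X\in L^1(\nu)$ is uniformly continuous on $\R^d\times[u_0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Average over the label and integrate \eqref{eq:scaling} over $v$.

(b) For opposite labels,
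\[
f_X(Z)-f_Y(Z)=\pbar(\kappa_{XZ})-\pbar(\kappa_{YZ})
+\tfrac12\sigma_X\sigma_Z\bigl(\psi(\kappa_{XZ})+\psi(\kappa_{YZ})\bigr).
\]
Square and average over $\sigma_Z$. The cross term vanishes and $\psi\geq0$, so the result is at least $\psi(\kappa_{XZ})^2/4$. Now use \eqref{eq:scaling} and $g\leq1$.

(c) Monotone profiles have countably many discontinuities, so $X_i\to X$ implies $f_{X_i}\to f_X$ almost everywhere. The $L^1$ norms converge by (a), and Scheff\'e's lemma gives convergence in $L^1$. Uniformity follows by compactness, since $\|f_X-f_Y\|_1$ depends only on $(x-y,u,v)$.
\end{proof}

The following constants are used only in the analysis. The function $M$ is continuous, strictly decreasing and unbounded, so there is $a\in(0,1)$ with $M(a)=2M(1)$. For $h>0$, call $X$ and $Y$ \emph{close} if they have the same label, both ages are at least $a/2$, and $|(x,u)-(y,v)|_\infty\leq3h$. Fix $0<h<\min(a,1-a)/2$ so small that, with $b=1-a-h$,
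\begin{gather}
\|f_X-f_Y\|_1\leq\Delta/10\quad\text{whenever $X$ and $Y$ are close},\label{eq:close}\\
bI_\psi>4hI_{\phout}/a.\label{eq:margin}
\end{gather}

A vertex is \emph{light} if $u\geq a+h$ and \emph{heavy} if $u\leq a-h$. We want a labelling $\tau$ to satisfy
\[
\tau(X)=\sigma_X\ \text{ if $X$ is light},\qquad
\tau(X)=0\ \text{ if $X$ is heavy},\qquad
\tau(X)\in\{0,\sigma_X\}\ \text{ otherwise}.
\]
A vertex at which this fails is \emph{faulty} for $\tau$. Let $\err(Q)$ be the number of faulty vertices for $\theta\tau_Q$, minimised over $\theta\in\{-1,+1\}$.

\subsection{Initialisation on a small cube}

\begin{proposition}[Exact initialisation]\label{prop:init}
There is $c_1\in(0,1]$ such that, for $\lambda$ large and every cube $Q$ of side $L\in[\sqrt{\lambda/2},\,2\lambda]$, Step~1 gives $\err(Q)=0$ with probability at least $1-e^{-c_1\lambda}$.
\end{proposition}
\begin{proof}
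Fix $0<\varepsilon\leq\Delta/20$ with $|M(a\pm h)-M(a)|>5\varepsilon$. Divide $Q\times[a+h,1]$ into a grid of $\lceil L/h\rceil^d\lceil b/h\rceil$ congruent boxes. Their sides are at most $h$ and their volume is at least $c$. Consider the following events.
\begin{enumerate}[label=(E\arabic*)]
\item Every non-heavy $X\in Q$ has $|D(X)/\lambda-M(u)|\leq\varepsilon$, and every heavy $X\in Q$ has $D(X)/\lambda\geq M(a-h)-\varepsilon$.
\item For all distinct $X,Z\in Q$ with $X$ not heavy, $|D(X,Z)/\lambda-\langle f_X,f_Z\rangle|\leq\varepsilon$.
\item Every box contains at least two vertices of each label, and some $X\in Q$ has $M(u)\leq M(1)+\varepsilon$.
\end{enumerate}

\emph{These events are likely.} If $X\in Q$ has age at least $a-h$, monotonicity bounds the integral of $f_X$ outside $3Q$ by
\[
\int_0^1\int_{|y|\geq L}\pbar\bigl(g(a-h,v)|y|^d\bigr)\dd y\dd v.
\]
This is at most $\varepsilon/2$ for $\lambda$ large. For such $X$, the counts $D(X)$ and $D(X,Z)$ are therefore Poisson, with means at most $\lambda M(a-h)$ and within $\lambda\varepsilon/2$ of $\lambda M(u)$ and $\lambda\langle f_X,f_Z\rangle$, respectively. For a heavy vertex, $D(X)$ is stochastically larger than at age $a-h$. By \eqref{eq:poisson}, each individual requirement in (E1)--(E3) fails with probability at most $2e^{-c\lambda}$. By the Mecke formula and a union bound, one of the three events fails with probability at most $C(\lambda L^d)^2e^{-c\lambda}\leq e^{-c_1\lambda}$. Assume from now on that all three hold.

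\emph{The seeds.} By (E1) and (E3), $\min_{Y\in Q}D(Y)/\lambda$ lies in $[M(1)-\varepsilon,M(1)+2\varepsilon]$. Twice this minimum thus lies in $[M(a)-2\varepsilon,M(a)+4\varepsilon]$. By (E1) and the choice of $\varepsilon$, every light vertex is a seed and no heavy vertex is.

Vertices with the same label in equal or adjacent boxes are close. A seed of age below $a+h$ is close to the vertices with its label in a box of the lowest age layer. By (E3), the seeds of each community therefore form a set of at least two vertices which is connected for the relation ``close''.

\emph{The split.} If $X$ and $Y$ are close seeds, then (E2), \eqref{eq:close} and $0\leq f_Z\leq1$ give
\[
\delta(X,Y)/\lambda\leq\|f_X-f_Y\|_1+2\varepsilon\leq\Delta/5 .
\]
If $X$ and $Y$ are seeds with opposite labels, choose seeds $X'\neq X$ close to $X$ and $Y'\neq Y$ close to $Y$. The four vertices are distinct. Take $Z=X'$ and $Z=Y'$ in the definition of $\delta$. Since $|f_X-f_Y|\leq1$, Lemma~\ref{lem:f}(b) gives
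\begin{align*}
2\delta(X,Y)/\lambda
&\geq\langle f_X-f_Y,\ f_{X'}-f_{Y'}\rangle-4\varepsilon\\
&\geq\|f_X-f_Y\|_2^2-\|f_X-f_{X'}\|_1-\|f_Y-f_{Y'}\|_1-4\varepsilon
\ \geq\ 3\Delta/5 .
\end{align*}
So $\delta\geq3\lambda\Delta/10$ across the split into communities. Any other split divides a community, and hence separates two close seeds, for which $\delta\leq\lambda\Delta/5$. Step~1 therefore returns the split into communities.
\end{proof}

\subsection{Alignment}
In the setting of Step~2, divide $Q$ into $(2m)^d$ cells of side $\ell/2$. Put $\alpha=2^{-d}b/10$, so that a cell contains $10\alpha\lambda\ell^d$ light vertices on average. Call $Q$ \emph{regular} if every cell contains at least $5\alpha\lambda\ell^d$ light vertices and at most $2\lambda(\ell/2)^d$ vertices in total. The next lemma is deterministic. It is the reason for assuming $d\geq2$.

\begin{lemma}[One alignment step]\label{lem:align}
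Let $Q$ be regular and $0\leq\rho\leq\alpha$. Call a child \emph{bad} if $\err(Q_z)>\rho\lambda\ell^d$. If at most $k$ children are bad, then
\[
\err(Q)\leq(\rho+10dk/m)\,\lambda L^d .
\]
\end{lemma}
\begin{proof}
We may assume that $5dk<m$, since $Q$ has at most $2\lambda L^d$ vertices. Let $\theta_z$ be a sign attaining $\err(Q_z)$.

Suppose that $z,z'$ are adjacent and neither child is bad. Their intersection contains a cell, and at most $2\rho\lambda\ell^d$ of its vertices are faulty for $\theta_z\tau_{Q_z}$ or for $\theta_{z'}\tau_{Q_{z'}}$. At every other vertex, the product of these two labellings is nonnegative, and it equals $1$ if the vertex is light. Thus
\[
\theta_z\theta_{z'}\sum_{X\in Q_z\cap Q_{z'}}\tau_{Q_z}(X)\,\tau_{Q_{z'}}(X)\geq(5\alpha-4\rho)\lambda\ell^d>0,
\]
so $J_{zz'}=\theta_z\theta_{z'}$. It follows that $(\theta_z)$ violates at most $2dk$ edges, and so does the minimiser $(s_z)$. Hence $z\mapsto s_z\theta_z$ changes value across at most $4dk$ edges.

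Mark one endpoint of each such edge, and mark the index of each bad child. There are at most $5dk<m$ marks, so some grid hyperplane $\{z_2=j\}$ is unmarked. The function $s_z\theta_z$ is constant on each unmarked hyperplane, and $\{z_2=j\}$ meets every hyperplane $\{z_1=i\}$. Therefore $s_z\theta_z$ takes a single value $\theta$ on all unmarked hyperplanes $\{z_1=i\}$.

On a tile in one of these hyperplanes, $\theta\tau_Q=\theta_z\tau_{Q_z}$ has at most $\rho\lambda\ell^d$ faulty vertices. There are at most $5dk\,m^{d-1}$ other tiles, each with at most $2\lambda\ell^d$ vertices. Adding these contributions gives the bound.
\end{proof}

\section{Rate for the overlap deficit}\label{sec:rate}

\subsection{Induction on the scale}
Put $L_1=e^{c_1\lambda/(4d)}$. Up to this scale, a cube is unlikely to contain any error. Beyond it, the losses in Lemma~\ref{lem:align} have an exponentially small sum.

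\begin{proposition}[Errors in a large cube]\label{prop:scales}
For $\lambda$ large, every integer $R\in[\lambda/2,2\lambda]$ and every cube $Q$ of side $L\geq L_1$,
\[
\Prob\bigl(\err(Q)>L_1^{-1/8}\lambda L^d\bigr)\leq L^{-2d}.
\]
\end{proposition}
\begin{proof}
Let $p(L,\rho)$ be the supremum of $\Prob(\err(Q)>\rho\lambda L^d)$ over cubes of side $L$. For $\lambda$ large we have $L_1\geq R$, and every $L>R$ satisfies
\[
m\geq4,\qquad \sqrt L\leq\tfrac12L^{3/4}\leq\ell\leq L^{3/4}.
\]
For such $L$, \eqref{eq:poisson} gives
\begin{equation}\label{eq:regular}
\Prob(Q\text{ is not regular})\leq4(2m)^de^{-c\lambda\ell^d}\leq e^{-\lambda}L^{-3d}.
\end{equation}
We make two inductions on $\lceil\log_2L\rceil$.

First, we claim that
\begin{equation}\label{eq:first}
p(L,0)\leq L^{2d}e^{-c_1\lambda}\qquad(L\geq\sqrt R).
\end{equation}
For $L\leq R$, this follows from Proposition~\ref{prop:init}. For $L>R$, Lemma~\ref{lem:align} with $k=\rho=0$ gives
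\[
p(L,0)\leq(2m)^dp(\ell,0)+e^{-\lambda}
\leq(2/m)^dL^{2d}e^{-c_1\lambda}+e^{-\lambda}\leq L^{2d}e^{-c_1\lambda}.
\]

Second, put $\rho(L)=L_1^{-1/8}-L^{-1/4}$, which lies in $[0,\alpha]$ for $L\geq\sqrt{L_1}$. The proposition follows from the claim that
\[
p(L,\rho(L))\leq L^{-2d}\qquad(L\geq\sqrt{L_1}).
\]
For $L\leq L_1$, the claim follows from \eqref{eq:first}, since $e^{-c_1\lambda}=L_1^{-4d}$. For $L>L_1$, define bad children using $\rho(\ell)$. If $|z-z'|_\infty\geq6$, then $3Q_z$ and $3Q_{z'}$ are disjoint, so $\err(Q_z)$ and $\err(Q_{z'})$ are independent. By induction, both children are then bad with probability at most $\ell^{-4d}$.

If there is no such pair of bad children, at most $6^d$ children are bad. If $Q$ is also regular, Lemma~\ref{lem:align} gives
\[
\frac{\err(Q)}{\lambda L^d}\leq\rho(\ell)+\frac{10d\,6^d}{m}
\leq L_1^{-1/8}-L^{-3/16}+10d\,6^dL^{-1/4}\leq\rho(L),
\]
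because $L>L_1$ is large. With \eqref{eq:regular}, we conclude that
\[
p(L,\rho(L))\leq(2m)^{2d}\ell^{-4d}+L^{-3d}\leq CL^{-5d/2}\leq L^{-2d}.\qedhere
\]
\end{proof}

\subsection{Completing reconstruction by one vote}
\begin{proof}[Proof of Theorem~\ref{th:rec}]
Fix a large $\lambda$, and let $R$ and $Q$ be as in Step~3. Almost surely $N_n/n\to\lambda$, so $R\in[\lambda/2,2\lambda]$ eventually. For each of the finitely many integers in this interval, the failure probability in Proposition~\ref{prop:scales} is $O(n^{-2})$. By the Borel--Cantelli lemma, almost surely for all large $n$, there is a sign $\theta$ such that the set $W$ of faulty vertices for $\theta\tau_Q$ satisfies
\begin{equation}\label{eq:W}
|W|\leq L_1^{-1/8}\lambda n .
\end{equation}

In the infinite graph, let $N_+(X)$ count the light neighbours of $X$ with label $\sigma_X$, and let $N_-(X)$ count its non-heavy neighbours with label $-\sigma_X$. If all neighbours of $X$ lie in $Q$ and none lies in $W$, then
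\[
\theta\sigma_X\sum_{Y\in Q,\ Y\sim X}\tau_Q(Y)\geq N_+(X)-N_-(X).
\]
A vertex $X\in B_n$ with $\hat\sigma^{(n)}_X\neq\theta\sigma_X$ is therefore of one of three kinds.

\emph{(i) $N_+(X)\leq N_-(X)$.} Given $X$, the two counts are Poisson. By \eqref{eq:scaling}, their means are
\[
\mu_+=\frac\lambda2I_{\phin}\int_{a+h}^1\frac{\dd v}{g(u,v)},\qquad
\mu_-=\frac\lambda2I_{\phout}\int_{a-h}^1\frac{\dd v}{g(u,v)}.
\]
The kernel is increasing in each variable, so $vu^\gamma=g(uv,v)\leq g(u,v)\leq g(u,1)=u^\gamma$. Hence $\mu_\pm\leq C\lambda u^{-\gamma}$ and, by \eqref{eq:margin},
\[
\mu_+-\mu_-\geq\frac\lambda2u^{-\gamma}\Bigl(bI_\psi-\frac{4h}{a}I_{\phout}\Bigr)\geq c\lambda u^{-\gamma}.
\]
By \eqref{eq:poisson}, $\Prob(N_+\leq N_-)\leq4e^{-c\lambda}$ uniformly in $u$. By \eqref{eq:ergodic}, there are at most $4\lambda e^{-c\lambda}n+o(n)$ such vertices.

\emph{(ii) $X$ has a neighbour in $W$.} Fix $p\in(1,2]$ with $p\gamma<1$. A vertex of age $u$ has Poisson degree with mean $\lambda M(u)$, whose $p$th moment is at most $(1+\lambda M(u))^p\leq C\lambda^pu^{-p\gamma}$. This is integrable in $u$, so \eqref{eq:ergodic} gives $\sum_{Y\in B_n}\deg(Y)^p\leq C\lambda^{p+1}n$ eventually. By H\"older's inequality and \eqref{eq:W}, the number of such vertices is at most
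\[
\sum_{Y\in W}\deg(Y)\leq|W|^{1-1/p}\Bigl(\sum_{Y\in B_n}\deg(Y)^p\Bigr)^{1/p}\leq C\lambda^2e^{-c\lambda}n .
\]

\emph{(iii) $X$ has a neighbour outside $Q$.} Fix $r>0$. Such a vertex either lies within distance $r+2\lambda$ of $\partial B_n$ or has an edge longer than $r$. By \eqref{eq:ergodic}, the first case concerns $o(n)$ vertices. The density of vertices in the second case tends to zero as $r\to\infty$, because degrees are almost surely finite. So there are $o(n)$ vertices of this kind.

The deficit $1-\ov_n$ is at most twice the proportion of vertices with $\hat\sigma^{(n)}_X\neq\theta\sigma_X$. Thus $\limsup_n(1-\ov_n)\leq C\lambda e^{-c\lambda}$ almost surely. For $\lambda$ large, this is strictly less than $e^{-c\lambda/2}$, which proves the theorem.
\end{proof}

\begin{remark}[Scope of the results]
As in \cite{blr}, the test uses $\gamma$, the constants $c$ and $\lambda_0$ depend on the model, and the volume limit is taken at fixed intensity. We do not revisit the finite implementation of the test given in \cite[Appendix~B]{blr}. The two optimisations in the estimator need no exponential search. The split in Step~1 is obtained by deleting a longest edge of a minimum spanning tree for $\delta$. In Step~2, the proof uses the minimiser only when at most $2d\,6^d$ edges are violated, so one may search only over edge sets of at most this size.
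\end{remark}

\begin{thebibliography}{99}

\bibitem{abbe-sbm}
E.~Abbe,
\emph{Community detection and stochastic block models: recent developments},
Journal of Machine Learning Research \textbf{18}(177) (2018), 1--86.

\bibitem{abs}
E.~Abbe, F.~Baccelli and A.~Sankararaman,
\emph{Community detection on Euclidean random graphs},
Information and Inference \textbf{10}(1) (2021), 109--160. arXiv:1706.09942.

\bibitem{ammss}
E.~Abbe, L.~Massouli\'e, A.~Montanari, A.~Sly and N.~Srivastava,
\emph{Group synchronization on grids},
Mathematical Statistics and Learning \textbf{1} (2018), 227--256. arXiv:1706.08561.

\bibitem{blr}
R.~Bernard and R.~Lachi\`eze-Rey,
\emph{Distinguishability and community recovery in the weight-dependent random connection model},
2026, arXiv:2611.37625.

\bibitem{dp}
A.~Dembo and Y.~Peres,
\emph{A topological criterion for hypothesis testing},
The Annals of Statistics \textbf{22}(1) (1994), 106--117.

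\bibitem{alaoui}
A.~El Alaoui,
\emph{Efficient $\mathbb Z_2$ synchronization on $\mathbb Z^d$ under symmetry-preserving side information},
2021, arXiv:2106.02111.

\bibitem{ebw}
J.~Eldridge, M.~Belkin and Y.~Wang,
\emph{Graphons, mergeons, and so on!},
Advances in Neural Information Processing Systems \textbf{29} (2016). arXiv:1607.01718.

\bibitem{gnw}
J.~Gaudio, X.~Niu and E.~Wei,
\emph{Exact community recovery in the geometric SBM},
2023, arXiv:2307.11196.

\bibitem{gracar}
P.~Gracar, A.~Grauer, L.~L\"uchtrath and P.~M\"orters,
\emph{The age-dependent random connection model},
Queueing Systems \textbf{93} (2019), 309--331.

\bibitem{hos}
M.~Hoeneveld, M.~Otto and R.~Sala,
\emph{Discretization-free exact recovery in geometric community detection},
2026, arXiv:2609.01635.

\bibitem{lp}
G.~Last and M.~Penrose,
\emph{Lectures on the Poisson Process},
Cambridge University Press, 2017.

\bibitem{nz}
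X.~X.~Nguyen and H.~Zessin,
\emph{Ergodic theorems for spatial processes},
Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete \textbf{48} (1979), 133--158.

\bibitem{zlz}
Y.~Zhang, E.~Levina and J.~Zhu,
\emph{Estimating network edge probabilities by neighbourhood smoothing},
Biometrika \textbf{104}(4) (2017), 771--783. arXiv:1509.08588.

\end{thebibliography}
\end{document}
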